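\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Ss}{\mathcal S}
\newcommand{\Nn}{\mathcal N}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Xx}{\mathcal X}
\newcommand{\Gnp}{\mathcal G(n,p)}
\newcommand{\TT}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\depth}{depth}

\begin{document}

\title{Localization Game for Sparse Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the localization game, cops look for an invisible robber moving on a graph by asking, in each round, for her distances to a few vertices. The least number of questions per round that guarantees success is the localization number $\zeta(G)$. For the binomial random graph it has been studied when the average degree $d$ is much larger than $\log n$, where it oscillates widely as the diameter changes. We determine it up to an additive constant in the sparse range. There are absolute constants $d_0,c>0$ such that, for $d_0\le d\le c\log n$, asymptotically almost surely $\log_2d-1<\zeta(G)\le\lceil\log_2d\rceil+20$. In particular, when $d$ is a large constant, a bounded number of questions per round is enough.
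\end{abstract}

\maketitle

\section{Introduction}

Pursuit games on graphs measure the effort needed to track down an intruder in a network; see the monograph~\cite{book}. In Cops and Robbers the intruder is visible and has to be caught. In the \emph{localization game} she is invisible, and it is enough to find out where she is. In each round the cops place sensors on a fixed number of vertices, the robber stays put or moves along an edge, and every sensor reports its distance to her. The cops win as soon as the reports received so far determine her position. The \emph{localization number} $\zeta(G)$ is the least number of sensors with which they can force a win on $G$.

The game goes back to Seager~\cite{Seager} and Carraher et al.~\cite{Carraher}, and the version with several sensors to Bosek et al.~\cite{Bosek} and Haslegrave, Johnson and Koch~\cite{HJK}. The number of sensors needed to win in a single round is the metric dimension $\beta(G)$. Two general bounds are relevant here. It is shown in~\cite{HJK} that $\zeta(G)=O(\Delta^2)$ for graphs of maximum degree $\Delta$, and that this order is attained by the infinite regular tree. Bonato and Kinnersley~\cite{BK} proved that the degeneracy of $G$ is less than $3^{\zeta(G)}$.

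\bigskip

We study the \emph{binomial random graph} $\Gnp$, which has $n$ vertices and contains each possible edge independently with probability $p$. We write $d=pn$. An event holds \emph{asymptotically almost surely} (a.a.s.) if its probability tends to $1$ as $n\to\infty$.

Dudek, Frieze and Pegden~\cite{DFP} considered the game on random graphs of diameter two. Dudek, English, Frieze, MacRury and Pra\l at~\cite{DEFMP} sharpened their results and extended them to larger diameters. They proved that if $\log n\ll d\ll n$, $d^i\ll n$ and $d^{i+1}/n-2\log n\to\infty$, then a.a.s.
\begin{equation}\label{eq:known}
(\log d-3\log\log n)\frac n{d^i}\le\zeta(G)\le(1+o(1))(\log d+2\log\log n)\frac n{d^i}.
\end{equation}
They also showed that $\zeta(G)=\Theta(\log d)$ when $d\ge\log^{3+\eps}n$ and $d^i/n$ tends to a positive constant. Thus $\zeta(G)$ zigzags: it has order $\log d$ when $n$ is close to a power of $d$, and order $d\log d/\log n$ when $d^{i+1}\sim3n\log n$. The metric dimension behaves similarly~\cite{BMP}, and D\'iaz, Hartle and Moore~\cite{DHM} recently estimated it down to the connectivity threshold. The game has also been studied on random geometric graphs~\cite{LMP}.

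These results on $\Gnp$ all rest on the fact that balls of the same radius have comparable sizes. This fails below the connectivity threshold. For constant $d$, the best bounds we know of come from the two general results above:
\[
\log_3d-O(1)\le\zeta(G)=O\big((\log n/\log\log n)^2\big).
\]
They do not even decide whether $\zeta(G)$ is bounded.

\bigskip

In this paper we show that $\zeta(G)=\log_2d+O(1)$ in the sparse range. The result is stated in Section~\ref{sec:results}. Section~\ref{sec:prelim} collects the properties of $\Gnp$ that we need, and Section~\ref{sec:game} defines the game precisely. The lower bound is proved in Section~\ref{sec:lower} and the upper bound in Section~\ref{sec:upper}.

\section{Results}\label{sec:results}

Our main result combines Theorems~\ref{thm:lower} and~\ref{thm:upper}. Distances between different components are taken to be infinite. The same bounds hold if the game is played on the giant component alone.

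\begin{theorem}\label{thm:main}
There are absolute constants $d_0,c>0$ with the following property. Suppose that $d=pn$ satisfies $d_0\le d\le c\log n$. Then a.a.s.\ $G\in\Gnp$ satisfies
\[
\log_2d-1<\zeta(G)\le\lceil\log_2d\rceil+20.
\]
\end{theorem}

For constant $d\ge d_0$ the localization number is therefore bounded. This is so although the maximum degree is unbounded, and although $\beta(G)=\Theta(n)$, since linearly many vertices are adjacent to two leaves.

The zigzag of~\eqref{eq:known} disappears in this range, and the reason is the very irregularity that defeats the earlier methods. Seen from one sensor, almost all vertices lie at one of two consecutive distances. In a dense random graph the proportions of the two are dictated by $n$ and $d$, and they are usually very unequal. In a sparse random graph the cops can choose sensors with atypical neighbourhoods, for which the proportions are equal. Each sensor then halves the set of possible positions, while each move of the robber multiplies its size by about $d$.

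The difficulty is that the robber can exploit the irregularity too. There are regions in which the sensors do not halve anything. She can linger in them, and a region that has been cleared can be entered again. The set of her possible positions behaves like a contact process in a random environment, except that she chooses the reports. We control it with an explicit potential function, a weighted count of subtrees that meet this set.

Several ingredients have predecessors. Randomly placed sensors are used in~\cite{BMP,DEFMP}, and distances to random sets are familiar from Bourgain's embedding~\cite{Bourgain}. Our sum over subtrees was suggested by the tree recursion with which Bhamidi, Nam, Nguyen and Sly~\cite{BNNS} proved that the contact process on sparse random graphs has a subcritical phase; see also~\cite{NNS}. To handle the robber's choice of reports we use the deletion method of R\"odl and Ruci\'nski, in the form given by Janson and Ruci\'nski~\cite{JR}.

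We have not optimized the constant $20$. The theorem does not cover $1<d<d_0$, or $d=\Theta(\log n)$ with a larger constant than $c$. It would be interesting to know whether $\zeta(G)=\lceil\log_2d\rceil$ a.a.s.\ for most large constants $d$.

\section{Notation and Probabilistic Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}

Let $G=(V,E)$. For a vertex or a set of vertices $U$, let $\Ss(U,j)$ and $\Nn(U,j)$ be the sets of vertices at distance exactly $j$ and at most $j$ from $U$. A set of vertices is \emph{connected} if it induces a connected subgraph. We write $x=y\pm z$ for $|x-y|\le z$. Logarithms without a base are natural.

Throughout, $d_0\le d\le c\log n$. Inequalities are claimed for $d_0$ sufficiently large, $c$ sufficiently small and $n$ sufficiently large, and implicit constants are absolute. We set
\[
k=\lceil\log_2d\rceil+16,\qquad \ell=\lfloor0.99\log_dn\rfloor,
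\]
so that $2^{16}d\le2^k\le2^{17}d$. We use five scales, which we treat as integers:
\[
L_i=d^{-0.9+0.02i}\log n\quad(0\le i\le3),\qquad L_4=d^{-0.2}\log n.
\]
Since $L_0\ge(\log n)^{0.1}$, the number $2^{L_0}$ exceeds every fixed power of $\log n$. Also $L_4\ge d^{0.8}$, and $d^L\le n^{0.0001}$ whenever $L\le d^{0.1}L_4$.

\subsection{Concentration and correlation inequalities}

If $X$ is a sum of independent random variables with values in $[0,1]$, then Chernoff's bounds (see~\cite[Chapter 2]{JLR}) give, for $t>0$,
\begin{equation}\label{eq:chern}
\Prob(|X-\E X|\ge t)\le2\exp\Big(-\frac{t^2}{2\E X+t}\Big),\qquad
\Prob(X\ge t)\le e^{(e-1)\E X-t}.
\end{equation}
Harris's inequality~\cite{Harris} states that increasing events $E_1,\dots,E_m$ in a product of two-point probability spaces satisfy $\Prob(\bigcap E_i)\ge\prod\Prob(E_i)$.

\subsection{Expansion properties}

\begin{lemma}\label{lem:basic}
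A.a.s.\ $G\in\Gnp$ has the following properties.
\begin{itemize}
\item[(a)] Every connected set $Q$ satisfies $\sum_{v\in Q}\deg v\le5d|Q|+6\log n$.
\item[(b)] Every ball of radius at most $0.1\log_dn$ induces a graph with at most one cycle.
\item[(c)] If $1\le|U|\le\log^2n$ and $j\le\log n$, then the numbers $b_j=|\Nn(U,j)|$ satisfy
$|b_{j+1}-db_j|\le(\sqrt{b_j}+b_j^2/n)\log^7n$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The expected number of trees on $j$ vertices in $G$ is at most $n(ed)^j$. Given that such a tree is present, the number of further edges touching it is dominated by $\mathrm{Bin}(jn,p)$. By~\eqref{eq:chern}, it exceeds $2dj+3\log n$ with probability at most $n^{-3}e^{-dj/4}$. Now sum over $j$.

(b) Otherwise $G$ has a connected subgraph with two cycles and at most $0.4\log_dn+1$ vertices. This subgraph contains a path together with two more edges, each joining an end of the path to another of its vertices. The expected number of such configurations is at most $\sum_{j\le0.4\log_dn+1}j^2d^{j+1}/n=o(1)$.

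(c) Let $s_j=|\Ss(U,j)|$ and explore $G$ from $U$ by breadth-first search. Given the first $j$ steps, $s_{j+1}$ is binomial with mean $ds_j\pm2d^2b_j^2/n$. It is within $\sqrt{b_j}\log^5n$ of its mean except with probability $2e^{-\log^4n}$, which allows a union bound over $U$ and $j$. Finally, $b_{j+1}-db_j=|U|+\sum_{i\le j}(s_{i+1}-ds_i)$.
\end{proof}

Property (a) shows that all degrees are at most $7\log n$ and that $|\Nn(x,j)|\le d^{2j}\log n$. It also shows that $|\Nn(x,j+1)|\le6d|\Nn(x,j)|$ whenever $|\Nn(x,j)|\ge\log n$.

\subsection{Irregular vertices}

Let $j_0=\lfloor0.01\log_dn\rfloor$. A vertex $x$ is \emph{irregular} if
\[
\big||\Ss(x,j)|-d|\Ss(x,j-1)|\big|>2^{-j}d^{j-0.01}
\]
for some $1\le j\le j_0$, and the least such $j$ is its \emph{order} $J(x)$. The other vertices are \emph{regular}. Note that $|\Ss(x,j)|=(1\pm d^{-0.01})d^j$ if $j<J(x)$, or if $x$ is regular and $j\le j_0$.

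Go through the irregular vertices by non-increasing order. Declare $z$ a \emph{source} if $\Nn(z,J(z))$ is disjoint from the corresponding balls of all earlier sources. The \emph{core} of a source $z$ is $\Nn(z,3J(z))$. Every irregular vertex is within distance $2J(z)$ of some source $z$, so the cores cover the irregular vertices and their neighbours.

The components of the subgraph induced by the union of the cores are called \emph{blocks}. For a block $K$, let $r_K$ be one plus the diameter of $G[K]$. A vertex is \emph{plain} if it lies in no block. Plain vertices and their neighbours are regular.

\begin{lemma}\label{lem:blocks}
A.a.s.\ every connected set $Q$ with $|Q|\le n^{1/4}$ satisfies
\[
\sum_{K:\,K\cap Q\ne\emptyset}r_K\le d^{-0.94}(|Q|+\log n).
\]
In particular, $r_K\le2d^{-0.94}\log n$ for every block $K$.
\end{lemma}

\begin{proof}
We first show that a.a.s.\ every connected set $Q$ with $|Q|\le n^{1/2}$ satisfies
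\begin{equation}\label{eq:sources}
\sum_{\text{sources }z\in Q}J(z)\le d^{-0.95}(|Q|+\log n).
\end{equation}
The sources for which $\Nn(z,J(z))$ contains at least $d^{0.96}J(z)$ vertices of $Q$ contribute at most $d^{-0.96}|Q|$, since these balls are disjoint.

To deal with the others, fix a tree with vertex set $Q$, distinct vertices $z_1,\dots,z_m\in Q$ and integers $1\le J_i\le j_0$. Let $\mathcal E$ be the following event: each $z_i$ is irregular of order $J_i$, the balls $\Nn(z_i,J_i)$ are disjoint, and the $i$th ball has at most $n^{0.03}$ vertices, fewer than $d^{0.96}J_i$ of which are in $Q$. Condition on the presence of the tree. Explore the balls one after another, stopping if $\mathcal E$ is seen to fail.

Before the last step for $z_i$ we know $S=\Ss(z_i,J_i-1)$, and $|S|\le2d^{J_i-1}$. Let $X$ count the neighbours of $S$ that lie outside $Q$ and have not been discovered so far. Then $X$ is binomial with mean $(1\pm n^{-0.4})d|S|$. On $\mathcal E$ we have $0\le|\Ss(z_i,J_i)|-X<d^{0.96}J_i$, and hence $|X-\E X|\ge2^{-J_i-1}d^{J_i-0.01}$. By~\eqref{eq:chern} this has probability at most $\exp(-d^{0.97}J_i)$. So $\mathcal E$ has conditional probability at most $\exp(-d^{0.97}\sum_iJ_i)$.

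By Lemma~\ref{lem:basic}(a), a.a.s.\ all balls of radius $j_0$ have at most $n^{0.03}$ vertices. A violation of~\eqref{eq:sources} then yields such an event with $\sum_iJ_i\ge\frac12d^{-0.95}(|Q|+\log n)$. The expected number of these events is at most
\[
\sum_{j\ge1}n(ed)^j\exp\big(-\tfrac14d^{0.02}(j+\log n)\big)\Big(1+\sum_{J\ge1}e^{-d^{0.97}J/2}\Big)^j=o(1).
\]
This proves~\eqref{eq:sources}.

Now let $|Q|\le n^{1/4}$. In each block $K$ meeting $Q$, choose a geodesic of $G[K]$ that starts in $Q$ and has $\min\{\lceil r_K/2\rceil,\lceil\log n\rceil\}$ vertices. For each vertex of these geodesics choose a source whose core contains it. Let $\Sigma$ be the sum of the orders of the distinct sources chosen. The core of $z$ contains at most $7J(z)$ vertices of a geodesic, so the geodesics have at most $7\Sigma$ vertices in total.

Add to $Q$ the geodesics, and a path of length at most $3J(z)$ from them to each chosen source $z$. The resulting set is connected and has at most $|Q|+10\Sigma\le n^{1/2}$ vertices. By~\eqref{eq:sources}, $\Sigma\le2d^{-0.95}(|Q|+\log n)$. Therefore
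\[
\sum_{K:\,K\cap Q\ne\emptyset}\min\{r_K,\log n\}\le14\Sigma\le d^{-0.94}(|Q|+\log n).
\]
Taking $|Q|=1$ shows that $r_K<\log n$ for every $K$, and the lemma follows.
\end{proof}

Let $V^*$ be the union of the components of $G$ that contain a plain vertex. Every other component is a block, and so has diameter less than $L_0$.

\begin{lemma}\label{lem:growth}
If $G$ satisfies the conclusions of Lemmas~\ref{lem:basic} and~\ref{lem:blocks}, then the following hold.
\begin{itemize}
\item[(a)] If $x$ is regular and $d^j\le n^{0.995}$, then $|\Nn(x,j)|=(1\pm3d^{-0.01})d^j$.
\item[(b)] If $x\in V^*$ and $d^j\le n^{0.994}$, then $d^{j-L_0}\le|\Nn(x,j)|\le d^{j+L_0}$.
\item[(c)] Let $U\subseteq V^*$ with $1\le|U|\le\log^2n$. If $20L_0\le\rho\le d^{0.1}L_4$ and $\rho\le j\le\ell+\rho/20$, then
$|\Nn(U,j)|=d^{j-\rho}|\Nn(U,\rho)|\pm d^{\ell-\rho/4}$.
\end{itemize}
\end{lemma}

\begin{proof}
Iterating Lemma~\ref{lem:basic}(c) gives
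\[
b_j=\big(1\pm(b_\rho^{-1/2}+n^{-0.004})\log^9n\big)d^{j-\rho}b_\rho,
\]
provided that $j\ge\rho$, $b_\rho\ge\log^{20}n$ and $d^{j-\rho}b_\rho\le n^{0.996}$. Part (a) follows from the definition of regularity for $j\le j_0$, and from this estimate with $\rho=j_0$ for larger $j$. Part (b) follows from (a), since every vertex of $V^*$ is within distance $L_0/2$ of a plain vertex. In (c) we have $d^{\rho-L_0}\le b_\rho\le d^{\rho+L_0}\log^2n$ by (b). The error is therefore at most $2d^{j-\rho}\sqrt{b_\rho}\log^9n\le d^{\ell-\rho/4}$.
\end{proof}

\subsection{Distances from a random sensor}

We now choose the vertices that will serve as sensors. Put $t^*=nd^{-\ell-1}\log2$, so that $n^{0.01}/(2d)\le t^*\le n^{0.01}$. Write $t^*=\lambda d^{r-1}$ with $r$ an integer and $1\le\lambda<d$.

For a fixed vertex $w$, consider the event that $|\Ss(w,1)|=\lfloor\lambda\rfloor$ and $|\Ss(w,2)|=\lceil\lambda d\rceil$. Each requirement asks an asymptotically Poisson variable, with mean between $d$ and $d^2$, to take a given value within $d+1$ of its mean. By Stirling's formula the event has probability at least $e^{-4d}$. Given the event, \eqref{eq:chern} shows that with probability at least $1/2$ we have $|\Ss(w,j)|=d|\Ss(w,j-1)|\pm2^{-j}\lambda d^{j-1.01}$ for all $3\le j\le r$. In that case $|\Ss(w,r)|=(1\pm d^{-0.01})t^*$. Since $d\le c\log n$, there is a deterministic integer $t=(1\pm d^{-0.01})t^*$ such that
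\begin{equation}\label{eq:t}
\Prob(|\Ss(w,r)|=t)\ge e^{-4d}/(4t^*)\ge n^{-0.011}.
\end{equation}
Let $\Xx=\{w:|\Ss(w,r)|=t\}$.

We compare a uniformly random $w\in\Xx$ with a random set $T\subseteq V$ that contains each vertex independently with probability $1-(1-p)^t$. Define
\[
f_w(x)=\dist(w,x)-r-1,\qquad f_T(x)=\dist(T,x),\qquad \nu(A)=-t|A|\log(1-p).
\]
Then $\Prob(T\cap A=\emptyset)=e^{-\nu(A)}$ and $\nu(A)=(1\pm2d^{-0.01})d^{-\ell}|A|\log2$. In particular, $\frac12d^{-\ell}|A|\le\nu(A)\le d^{-\ell}|A|$. By Lemma~\ref{lem:growth}(a),
\begin{equation}\label{eq:half}
\Prob(f_T(x)\le\ell)=\tfrac12+O(d^{-0.01})\qquad\text{for every regular }x.
\end{equation}
Next, let $L\in\{L_2,L_3\}$, and let $x,y\in V^*$ satisfy $\dist(x,y)>L$. Applying Lemma~\ref{lem:growth}(c) with $\rho=\lfloor L/2\rfloor$ to $\{x\}$, $\{y\}$ and $\{x,y\}$ gives
\begin{equation}\label{eq:overlap}
\nu\big(\Nn(x,\ell+2L_1)\cap\Nn(y,\ell+2L_1)\big)\le d^{-L/10}.
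\end{equation}

A \emph{test} is a Boolean circuit with at most $n^{0.001}$ gates of fan-in at most two, whose inputs are constants or statements ``$f(x)\le s$'' with $x\in V$ and $0\le s\le\log n$. There are $\exp(O(n^{0.001}\log n))$ tests.

\begin{lemma}\label{lem:transfer}
A.a.s.\ $\Xx\ne\emptyset$ and, for every test, the probabilities that $f_w$ and $f_T$ pass it differ by at most $n^{-0.001}$.
\end{lemma}

\begin{proof}
Let $N=\lceil n^{0.05}\rceil$, and let $w_1,\dots,w_N$ be independent uniform vertices, independent of $G$. Put
\[
I=\{i:w_i\in\Xx\},\qquad V'=V\setminus\bigcup_i\Nn(w_i,r),\qquad G'=G[V'].
\]
Let $T_i$ be the set of neighbours of $\Ss(w_i,r)$ in $V'$. Call the sample \emph{good} if
\begin{itemize}
\item the balls $\Nn(w_i,r)$ are disjoint and $|I|\ge n^{0.03}$, and
\item for every test involving only vertices of $V'$, the proportion of $i\in I$ for which $\dist_{G'}(T_i,\cdot)$ passes is within $n^{-0.002}$ of the probability that $\dist_{G'}(T\cap V',\cdot)$ passes.
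\end{itemize}

Expose the balls one at a time. A.a.s.\ every ball of radius $r$ has at most $n^{0.03}$ vertices, and we stop if a larger one appears. Given the earlier balls, resample the pairs already exposed to obtain a fresh copy of $\Gnp$. The next ball is the same in both graphs unless, in the fresh copy, it meets the earlier balls. This has probability $O(n^{-0.8})$. So by~\eqref{eq:t} the first condition holds a.a.s. Given disjoint balls, the sets $T_i$ with $i\in I$ are independent copies of $T\cap V'$, and they are independent of $G'$. The second condition therefore holds a.a.s., by~\eqref{eq:chern} and a union bound over the tests.

Consequently, a.a.s.\ $G$ is such that all balls of radius $r$ have at most $n^{0.03}$ vertices and the sample is good with probability at least $1/2$. Fix such a graph and a test. Let $X$ be the set of vertices that the test involves. For each $v\in V$ and $x\in X$ with $\dist(v,x)\le2\log n$, fix a geodesic $P_{v,x}$. A fixed set of at most $3\log n$ vertices meets $\Nn(w_j,r)$ with probability at most $n^{-0.96}$. Hence the following hold with probability $1-o(1)$.
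\begin{itemize}
\item We have $X\subseteq V'$, and no $P_{w_i,x}$ meets $\Nn(w_j,r)$ with $j\ne i$. Thus $f_{w_i}$ and $\dist_{G'}(T_i,\cdot)$ supply the same inputs to the test.
\item At most $n^{0.1}$ vertices $v$ have a geodesic $P_{v,x}$ that is not contained in $V'$. Thus $f_T$ and $\dist_{G'}(T\cap V',\cdot)$ supply the same inputs, except with probability $n^{-0.8}$ over $T$.
\item If $|I|\ge n^{0.03}$, then the proportion of $i\in I$ for which $f_{w_i}$ passes is within $n^{-0.002}$ of the probability that $f_w$ passes. Here we use that, given $I$, these $w_i$ are independent and uniform in $\Xx$.
\end{itemize}
Some good sample has all three properties. So the two probabilities differ by at most $2n^{-0.002}+n^{-0.8}\le n^{-0.001}$.
\end{proof}

We also use tests that involve up to $k+2$ functions $f_1,f_2,\dots$. Replace independent uniform sensors $w_i\in\Xx$ by independent copies $T_i$ of $T$, one at a time. By Lemma~\ref{lem:transfer}, the probability of passing changes by at most $(k+2)n^{-0.001}\le n^{-0.0009}$ in total. We call the setting in which $f_i=f_{T_i}$ the \emph{model}.

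\section{Definition and Reformulation of the Localization Game}\label{sec:game}

In round $i$ the cops choose a set $S_i$ of vertices, of size at most the number of sensors. The robber then chooses a vertex $v_i$, where $v_1$ is arbitrary and $v_i\in\Nn(v_{i-1},1)$ for $i>1$. The cops are told the \emph{signature} $(\dist(s,v_i))_{s\in S_i}$. They win in round $i$ if all sequences of moves that produce the observed signatures end at the same vertex. A winning strategy must succeed against every sequence of moves.

As in~\cite{DEFMP}, this can be viewed as a game of perfect information. The \emph{territory} is the set of positions consistent with the signatures so far. If it is $R$, then the next sensors partition $\Nn(R,1)$ into classes of equal signature, and the robber selects one class as the new territory. In the first round they partition $V$. The cops win when the territory is a single vertex. They may ignore part of a signature, or work with any set known to contain the robber.

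\section{Lower Bound}\label{sec:lower}

\begin{theorem}\label{thm:lower}
If $d_0\le d\le c\log n$, then a.a.s.\ $G\in\Gnp$ satisfies $\zeta(G)>\log_2d-1$.
\end{theorem}

As in~\cite{DEFMP}, the robber uses expansion to keep her territory large. Let $\eps=10\log d/d$.

\begin{lemma}\label{lem:large}
A.a.s.\ any two disjoint sets of at least $\eps n$ vertices are joined by an edge, and every set $R$ with $|R|\ge n/d$ satisfies $|\Nn(R,1)|\ge0.6n$.
\end{lemma}

\begin{proof}
With $m=\lceil\eps n\rceil$, the first property fails with probability at most $\binom nm^2e^{-pm^2}=o(1)$. If $|R|=\lceil n/d\rceil$, then $|\Ss(R,1)|$ is binomial with mean at least $0.62n$. It is therefore less than $0.6n$ with probability $e^{-\Omega(n)}$, while there are only $\exp(O(n\log d/d))$ choices of $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Assume the conclusion of Lemma~\ref{lem:large}, and let $w$ be any vertex. If its component has fewer than $\eps n$ vertices, then all other vertices are at infinite distance from $w$. Otherwise, let $j$ be least with $|\Nn(w,j)|\ge\eps n$. Fewer than $\eps n$ vertices lie in $\Nn(w,j-1)$, and fewer than $\eps n$ lie outside $\Nn(w,j+1)$. In both cases, the distance from $w$ takes at most two values outside a set of $2\eps n$ vertices.

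Suppose that the cops have $m$ sensors, where $2^m\le d/2$, and that the territory $R$ has at least $n/d$ vertices. After discarding at most $2m\eps n\le0.1n$ vertices from $\Nn(R,1)$, we are left with at least $n/2$ vertices and at most $2^m$ signatures. So the robber can again select a class with at least $n/d$ vertices. The same applies in the first round, and she is never located.
\end{proof}

\section{Upper Bound}\label{sec:upper}

\begin{theorem}\label{thm:upper}
If $d_0\le d\le c\log n$, then a.a.s.\ $G\in\Gnp$ satisfies $\zeta(G)\le k+4=\lceil\log_2d\rceil+20$.
\end{theorem}

From now on, $G$ is a fixed graph that satisfies the conclusions of all the lemmas in Section~\ref{sec:prelim}. Say that the robber is \emph{confined} if the cops know a vertex within distance $L_4$ of her. The cops first decrease a potential until she is confined. They then locate her, using the fact that her surroundings are almost a tree.

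\subsection{A potential function}

For each block $K\subseteq V^*$, fix $v_K\in K$ and put
\[
h_K=\lceil d^{0.01}r_K\rceil\le L_0/2,\qquad H_K=\Nn(v_K,h_K)\supseteq K.
\]
We call $H_K$ the \emph{halo} of $K$.

For $o\in V^*$, let $\TT_o$ be the rooted tree whose \emph{nodes} are the paths in $G$ that start at $o$ and have at most $L_1$ edges. The parent of a path is obtained by deleting its last vertex. A node \emph{lies over} its last vertex, and is \emph{plain} if that vertex is plain. The other nodes form components in $\TT_o$, which we call \emph{clusters}. Each cluster lies over a single block. We need two consequences of Lemma~\ref{lem:basic}(b).
\begin{itemize}
\item[(T1)] At most three nodes of $\TT_o$ lie over any vertex, and at most three clusters lie over any block.
\item[(T2)] A downward path in $\TT_o$ contains at most $4r_K$ nodes of a cluster over $K$.
\end{itemize}
For (T1), let $K$ be a block or a single vertex that meets $\Nn(o,L_1)$. Extend a spanning tree of $G[K]$ to a spanning tree of the graph induced by $\Nn(o,2L_1)$. At most one edge is left out. A path from $o$ either avoids this edge or traverses it in one of two directions. In each of the three cases there is at most one path that ends in $K$ and whose previous vertex, if any, is outside $K$. For (T2), a path in $G[K]$ consists of at most two paths of a breadth-first search tree of $G[K]$.

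A \emph{unit} is a plain node or a cluster. For a unit $U$, a \emph{$U$-tree} is a connected union of units whose highest unit is $U$. If $U$ is a plain node, let $\Hh(U)=\{U\}$. If $U$ is a cluster over $K$, let $\Hh(U)$ be the family of $U$-trees all of whose nodes lie over $H_K$.

We give each unit a positive weight $\mu(U)$. The weight of a union of units is the product of their weights. Put $a=2^{7-k}$. Working from the bottom of $\TT_o$ upwards, define $\mu(U)$ by requiring that
\begin{equation}\label{eq:M}
M(U):=\sum_{W\in\Hh(U)}\mu(W)=
\begin{cases}
a&\text{if $U$ is a plain node,}\\
d^{3h_K}&\text{if $U$ is a cluster over $K$.}
\end{cases}
\end{equation}
This normalization matters. A block can have so many neighbours that, with a weight depending on $h_K$ alone, the short branches attached to it would make the sums below too large.

A \emph{witness} with root $o$ is a $U$-tree in $\TT_o$, where $U$ is the unit containing the root. It \emph{meets} a set $R$ if one of its nodes lies over $R$. The \emph{potential} of $R\subseteq V^*$ is
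\[
\Phi(R)=\sum_{W\text{ meets }R}\mu(W),
\]
where the sum is over witnesses with all roots $o\in V^*$.

\begin{lemma}\label{lem:weight}
For every $x\in V^*$,
\[
\sum_{W\text{ meets }\{x\}}\mu(W)\,2^{\depth(W)}\le2^{L_0}.
\]
\end{lemma}

\begin{proof}
From each witness $W$ in the sum we extract a subtree $\tau$, its \emph{skeleton}, breaking ties by a fixed rule. Start with the paths from the root to a node of $W$ over $x$ and to a deepest node of $W$. Then go through the units of $W$ from the top down, skipping those that $\tau$ does not meet. A \emph{branch} at a unit $U$ consists of a node of $W\setminus U$ whose parent is in $U$, together with its descendants in $W$. Treat each branch at $U$ that $\tau$ does not yet meet as follows.
\begin{itemize}
\item If $U$ is a plain node, add the top node of the branch to $\tau$.
\item If $U$ is a cluster over $K$ and some node of the branch does not lie over $H_K$, add the path to one such node. Call it an \emph{exit path} of $U$.
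\item Otherwise, discard the branch.
\end{itemize}
The witness is the union of the units that meet $\tau$ and the discarded branches. Each cluster $U$, together with the branches discarded at it, belongs to $\Hh(U)$. So the witnesses with a given skeleton $\tau$ have total weight at most $\prod_{U\text{ meets }\tau}M(U)$.

Let $j=|\tau|$, and let $Q$ be the connected set of vertices over which $\tau$ lies. Let $\Sigma$ be the sum of $r_K$ over the blocks that meet $Q$. By Lemma~\ref{lem:blocks}, $\Sigma\le d^{-0.94}(j+\log n)$.

We bound the number $j'$ of non-plain nodes of $\tau$. By (T2), a cluster over $K$ receives at most $8r_K$ nodes from the two initial paths, or from the first later addition that meets it. By (T1), this accounts for at most $24\Sigma$ nodes. Any further nodes of the cluster come from its own exit paths. Each of these adds at most $4r_K$ nodes to the cluster, and at least $h_K-r_K\ge d^{0.01}r_K/2$ new nodes to $\tau$. Hence $j'\le24\Sigma+8d^{-0.01}j$. Since $a\ge d^{-2}$ and $h_K\le2d^{0.01}r_K$, we obtain
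\[
\prod_{U\text{ meets }\tau}M(U)\le a^j\,d^{\,2j'+18d^{0.01}\Sigma}\le(2a)^j\exp(d^{-0.92}\log n).
\]

It remains to count the skeletons with $j$ nodes. Explore $\tau$ as an undirected tree, starting from a node over $x$. At each node, list the neighbours in $G$ of the vertex over which it lies, and record for each whether it leads to a new node of $\tau$. This produces a binary string with $j-1$ ones. By (T1) and Lemma~\ref{lem:basic}(a), its length is at most $N=\lfloor15dj+18\log n\rfloor$. The string and the choice of the root determine $\tau$. So the number of skeletons is at most
\[
j\binom N{j-1}\le j(15d)^j\Big(1+\frac1{15d}\Big)^N\le j(41d)^je^{2(\log n)/d}.
\]
Finally, $\depth(W)\le j$ and $164ad\le1/3$. The sum in the lemma is therefore at most
\[
\exp\big((d^{-0.92}+2/d)\log n\big)\sum_{j\ge1}j3^{-j}\le2^{L_0}.\qedhere
\]
\end{proof}

\subsection{Decreasing the potential}

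Given sensors $w_1,\dots,w_{k+2}$, write $f_i=f_{w_i}$. The \emph{code} of a vertex $x$ is the binary vector
\[
\big(\one[f_1(x)\le\ell],\ \dots,\ \one[f_k(x)\le\ell],\ \one[f_{k+1}(x)<f_{k+2}(x)]\big).
\]
It is determined by the signature of $x$. The first $k$ bits separate regular vertices, and the last bit is used to clear halos. Let $R_\sigma$ be the set of vertices of $\Nn(R,1)$ with code $\sigma$.

\begin{lemma}\label{lem:drift}
For every non-empty $R\subseteq V^*$ there are $k+2$ sensors with the following property. For every code $\sigma$ there is a set $D\subseteq V^*$ with $|D|\le d^{0.7}$ and
\[
\Phi\big(R_\sigma\setminus\Nn(D,2L_2)\big)\le\Phi(R)-a|R|/8.
\]
\end{lemma}

\begin{proof}
Choose the sensors independently and uniformly from $\Xx$, and fix $\sigma$. We show that a suitable $D$ fails to exist with probability at most $2^{-k-3}$. A union bound over the $2^{k+1}$ codes then proves the lemma. The symbols $\Prob$ and $\E$ refer to the model.

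\smallskip
\emph{Step 1: excluding vertices.}
Let $E_x$ be the event that the code of $x$ differs from $\sigma$ in one of the first $k$ bits. Put $q=2^{1-k}=a/64$. By~\eqref{eq:half}, $\Prob(E_x)\ge1-q$ for regular $x$.

For a block $K$, let $s_K$ be the largest integer with $\nu(\Nn(v_K,s_K))\le1$. By Lemma~\ref{lem:growth}(b), $s_K=\ell\pm L_0$. Let $(i,j)=(k+2,k+1)$ if the last bit of $\sigma$ is $1$, and let $(i,j)=(k+1,k+2)$ otherwise. Define
\[
E_K=\{f_i(v_K)\le s_K-2h_K\text{ and }f_j(v_K)>s_K\}.
\]
On $E_K$ we have $f_i\le s_K-h_K<f_j$ throughout $H_K$, so no vertex of $H_K$ has code $\sigma$. Large balls grow by a factor of at most $6d$ per step, so $\nu(\Nn(v_K,s_K-2h_K))\ge(6d)^{-2h_K-1}$. Hence
\[
\Prob(E_K)\ge\tfrac12(6d)^{-2h_K-1}e^{-1}\ge d^{-3h_K}.
\]

For a node $y$ over $x$, write $E_y=E_x$. For a unit $U$, let $E_U=E_y$ if $U$ is a plain node $y$, and let $E_U=E_K$ if $U$ is a cluster over $K$. On $E_U$, no member of $\Hh(U)$ has a node over $R_\sigma$. By~\eqref{eq:M},
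\begin{equation}\label{eq:unit}
M(U)\,\Prob(E_U)\ge a/2.
\end{equation}
Each of these events is monotone in each $T_i$, in a direction that depends only on $i$ and $\sigma$. So Harris's inequality applies to them.

\smallskip
\emph{Step 2: gains and losses.}
Call a witness $W$ \emph{threatened} if it has depth less than $L_1$ and meets $\Nn(R,1)$ but not $R$. Let $B(W)$ be the set of its nodes that lie over $\Nn(R,1)$. Each $y\in B(W)$ has a child over $R$; fix one. This child is not in $W$, so it is the top node of a unit $U_y$ disjoint from $W$. Since $y$ and its child are in different units, one of them is plain. Thus $y$ lies over a regular vertex. For $o\in R$, let $U_o$ be the unit containing the root of $\TT_o$.

With $W$ ranging over the threatened witnesses, define
\begin{align*}
X&=\sum_W\mu(W)\Big(1-\prod_{y\in B(W)}\one[E_y]\Big),\\
Y&=\sum_W\mu(W)\prod_{y\in B(W)}\one[E_y]\sum_{\emptyset\ne Z\subseteq B(W)}\ \prod_{y\in Z}M(U_y)\one[E_{U_y}]
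+\sum_{o\in R}M(U_o)\one[E_{U_o}].
\end{align*}
Then $X$ bounds the weight of the threatened witnesses that meet $R_\sigma$.

To interpret $Y$, expand each $M(U)$ using~\eqref{eq:M}. Each term then corresponds to a witness: either $W$ with a member of $\Hh(U_y)$ attached at each $y\in Z$, or a member of $\Hh(U_o)$. This witness meets $R$, its weight is the coefficient of the term, and it does not meet $R_\sigma$ when the indicators of the term equal $1$. Different terms give different witnesses, because $W$ is recovered as the set of nodes whose path from the root avoids $R$. So $Y$ is a lower bound for the weight of the witnesses that meet $R$ but not $R_\sigma$.

Put $\Lambda=\E Y$. Consider a threatened witness $W$ with $|B(W)|=j$. By Harris's inequality and~\eqref{eq:unit}, it contributes at most $\mu(W)(1-(1-q)^j)$ to $\E X$, and at least $\mu(W)(1-q)^j((1+a/2)^j-1)$ to $\E Y$. Since $a/2\ge16((1-q)^{-1}-1)$, the binomial theorem gives $(1+a/2)^j-1\ge16((1-q)^{-j}-1)$. Therefore
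\begin{equation}\label{eq:Lambda}
\E X\le\Lambda/16,\qquad\Lambda\ge a|R|/2.
\end{equation}

Split $X=\sum_oX_o$ and $Y=\sum_oY_o$ according to the root. Let $b_o$ be the sum of the coefficients in $Y_o$, so that $0\le Y_o\le b_o$. By Lemma~\ref{lem:weight}, the witnesses that meet $\Nn(R,1)$ have total weight
\[
S\le|\Nn(R,1)|\,2^{L_0}\le4^{L_0}\Lambda.
\]
Those of depth $L_1$ have total weight at most $|\Nn(R,1)|\,2^{L_0-L_1}\le\Lambda/8$.

For $D\subseteq V^*$, write $D^+=\Nn(D,L_2)$. A witness with root in $D^+$ lies over $\Nn(D,2L_2)$. Hence, for any choice of sensors,
\begin{equation}\label{eq:change}
\Phi\big(R_\sigma\setminus\Nn(D,2L_2)\big)\le\Phi(R)+\frac\Lambda8+\sum_{o\notin D^+}X_o-\Big(\sum_{o\in D^+}b_o+\sum_{o\notin D^+}Y_o\Big).
\end{equation}

\smallskip
\emph{Step 3: approximate independence.}
Call two roots \emph{near} if their distance is at most $L_2$, and \emph{far} otherwise. Put $\eta=d^{-L_2/20}$. In the model, $X_o$ and $Y_o$ depend only on the sets $T_i\cap\Nn(o,\ell+2L_1)$.

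Suppose that at most $k+5$ roots are split into groups, with roots in different groups far. Delete from every $T_i$ the vertices that belong to the balls $\Nn(o,\ell+2L_1)$ of two different groups. This makes the groups independent, and by~\eqref{eq:overlap} it changes anything only with probability $O(k^3d^{-L_2/10})$. So the expectation of a product of $[-1,1]$-valued functions, one for each group, factorizes up to an error $\eta$.

Moreover, a product of at most $k+5$ of the indicators appearing as terms of $X$ and $Y$ is computed by a test. Its expectations for the true sensors and in the model therefore differ by at most $\eta$. Both errors are negligible below, because
\begin{equation}\label{eq:eta}
\eta\,(16S/\Lambda)^{m}\le d^{-3}\qquad\text{for }m\le k+5.
\end{equation}

\smallskip
\emph{Step 4: the gains are small after a deletion.}
Let $m=k+5$. Suppose that $\sum_{o\notin D^+}X_o>\Lambda/8$ for every $D$ with $|D|<m$. Choosing roots one at a time, we see that
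\[
\sum_{o_1,\dots,o_m\text{ pairwise far}}X_{o_1}\cdots X_{o_m}\ge(\Lambda/8)^m.
\]
For the true sensors, the left side has expectation at most $(\E X)^m+2\eta S^m\le2(\Lambda/16)^m$. By Markov's inequality, except with probability $2^{-k-4}$ there is a set $D_1$ with
\begin{equation}\label{eq:gain}
|D_1|<k+5,\qquad\sum_{o\notin D_1^+}X_o\le\Lambda/8.
\end{equation}

\smallskip
\emph{Step 5: the losses are large after a deletion.}
Now let $m=\lceil d^{0.6}\rceil$. Start with $D_2=\emptyset$. As long as $|D_2|<m$ and some $v\in V^*$ satisfies $\sum_{o\in\Nn(v,L_2)\setminus D_2^+}b_o>\Lambda/m$, add $v$ to $D_2$. We claim that, except with probability $2^{-k-4}$,
\begin{equation}\label{eq:loss}
\sum_{o\in D_2^+}b_o+\sum_{o\notin D_2^+}Y_o\ge\Lambda/2.
\end{equation}
This is clear if $|D_2|=m$. Otherwise, consider only the roots outside $D_2^+$. The sum of $b_o$ over those near any given root is at most $\Lambda/m$. Put $\bar Y_o=Y_o-\E Y_o$, so that $|\bar Y_o|\le b_o$ and $\sum_o\E|\bar Y_o|\le2\Lambda$.

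Expand $\E(\sum_o\bar Y_o)^4$, and classify the quadruples of roots by the components of the nearness relation. Up to the errors of Step 3, the contributions are as follows.
\begin{itemize}
\item Quadruples with an isolated root contribute nothing.
\item Quadruples with two components of size two contribute at most $3(2\Lambda^2/m)^2$.
\item Connected quadruples contribute at most $16\cdot2\Lambda(\Lambda/m)^3$, since there are $16$ trees on four labelled vertices.
\end{itemize}
The errors, including the passage to the true sensors, total $O(\eta S^4)$. By~\eqref{eq:eta}, the fourth moment for the true sensors is thus at most $13\Lambda^4/m^2$. So $\sum_o\bar Y_o\ge-\Lambda/2$, except with probability $208/m^2\le2^{-k-4}$. This implies~\eqref{eq:loss}.

Finally, take $D=D_1\cup D_2$. Enlarging the deleted set preserves the estimates on the sums in~\eqref{eq:gain} and~\eqref{eq:loss}. By~\eqref{eq:change} and~\eqref{eq:Lambda}, the potential drops by at least $\Lambda/4\ge a|R|/8$.
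\end{proof}

\subsection{Confining the robber}

Lemma~\ref{lem:drift} sets a few balls aside. If the territory is small, a single sensor can check all of them at once.

\begin{lemma}\label{lem:check}
Let $D,Q\subseteq V^*$ with $|D|\le d^{0.7}$ and $|Q|\le d^{4L_2}$, and put $s=\ell-5L_2$. There is a sensor $w$ such that $f_w\le s$ on $\Nn(D,3L_2)$ and $f_w>s$ on $Q\setminus\Nn(D,L_3)$.
\end{lemma}

\begin{proof}
Let $O=\Nn(Q\setminus\Nn(D,L_3),s)$. By Lemma~\ref{lem:growth}(b), $\nu(O)\le d^{4L_2}d^{-5L_2+L_0}\le1$. By the same lemma and~\eqref{eq:overlap}, each $v\in D$ satisfies
\[
\nu\big(\Nn(v,s-3L_2)\setminus O\big)\ge\tfrac12d^{-8L_2-L_0}-d^{4L_2-L_3/10}\ge d^{-9L_2}.
\]
By independence and Harris's inequality, $T$ misses $O$ and meets all these sets with probability at least $e^{-1}d^{-10L_2|D|}\ge n^{-0.0001}$. In that case $f_T(v)\le s-3L_2$ for all $v\in D$, and $f_T>s$ on $Q\setminus\Nn(D,L_3)$. These conditions form a test, so by Lemma~\ref{lem:transfer} some $f_w$ satisfies them.
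\end{proof}

\begin{lemma}\label{lem:confine}
With $k+3$ sensors the cops can confine the robber.
\end{lemma}

\begin{proof}
By probing the vertices one at a time, the cops learn her component. If it is not contained in $V^*$, then she is confined. Otherwise, it is enough to learn that she is in $\Nn(D,L_3)$ for some $D$ with $|D|\le d^{0.7}$. The cops then probe the vertices of $D$ in turn, and one of the reports is at most $L_3+d^{0.7}\le L_4$.

The cops maintain sets $R,D\subseteq V^*$ such that
\begin{itemize}
\item the robber is in $R\cup\Nn(D,2L_2)$, and $|D|\le d^{0.7}$;
\item if $D\ne\emptyset$, then $|\Nn(R,1)|\le d^{4L_2}$.
\end{itemize}
Initially $R=V^*$ and $D=\emptyset$. If $R=\emptyset$, they are done. Otherwise they place the $k+2$ sensors of Lemma~\ref{lem:drift}. If $D\ne\emptyset$, they also place the sensor of Lemma~\ref{lem:check} for $Q=\Nn(R,1)$.

After her move, the robber is in $\Nn(R,1)\cup\Nn(D,3L_2)$. If the additional sensor reports $f_w\le s$, then she is in $\Nn(D,L_3)$ and the cops are done. Otherwise she is in $R_\sigma$, where $\sigma$ is her code. Let $D'$ be the set that Lemma~\ref{lem:drift} provides for $\sigma$.

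If $|R|<d^{3L_2}$, the new pair is $(R_\sigma\setminus\Nn(D',2L_2),D')$. The conditions above still hold, since degrees are at most $7\log n$. If $|R|\ge d^{3L_2}$, the new pair is $(R_\sigma,\emptyset)$. In this case Lemmas~\ref{lem:weight} and~\ref{lem:growth}(b) give
\[
\Phi(\Nn(D',2L_2))\le d^{0.7}d^{2L_2+L_0}2^{L_0}<a|R|/8,
\]
so $\Phi(R_\sigma)<\Phi(R)$. In both cases the potential of the first set strictly decreases. There are only finitely many sets, so the process ends.
\end{proof}

\subsection{Locating a confined robber}

Suppose that the robber is within distance $L_4$ of a known vertex $o$. Fix a breadth-first search tree of $\Nn(o,0.1\log_dn)$ rooted at $o$. The words depth, parent, child and descendant now refer to this tree. By Lemma~\ref{lem:basic}(b), the ball induces at most one edge outside the tree, the \emph{extra edge}. Choose
\[
\alpha\in\{L_4,\lceil d^{0.02}\rceil L_4\},\qquad\gamma=\lceil d^{0.01}\rceil\alpha,
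\]
so that no end of the extra edge has its depth in $[\alpha,12\gamma]$. This is possible because the two candidate intervals are more than $1$ apart. Note that $12\gamma\le d^{0.1}L_4$.

\begin{lemma}\label{lem:label}
Let $A$ be a set of plain vertices, all of the same depth $h\in(\alpha,\gamma]$, with integer weights $0\le\omega(x)\le n$. There are $k$ sensors such that every class of $A$ has weight at most $32\cdot2^{-k}\omega(A)$ once a heaviest vertex is removed from it.
\end{lemma}

\begin{proof}
Put $u=2^{-k}\omega(A)$; we may assume that $u>0$. The \emph{label} of $x$ is the vector $(\one[f_i(x)\le\ell])_{i\le k}$. It suffices to prove the bound for the classes of equal label. By Lemma~\ref{lem:growth}(b), $|A|\le d^{\gamma+L_0}\le n^{0.0001}$, so a test can add up the weights and check this bound. It is therefore enough to show that the bound holds in the model with probability more than $n^{-0.0009}$.

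Split $\Nn(x,\ell)$ into two parts. The \emph{private part} $P_x$ consists of the vertices that lie in no $\Nn(x',\ell)$ with $x'\in A\setminus\{x\}$, and the \emph{shared part} $Q_x$ is the rest. The private parts are disjoint from each other and from all shared parts. We claim that
\begin{equation}\label{eq:shared}
\nu(Q_x)\le2/d.
\end{equation}
Let $z$ be the parent of $x$, and let $x'\in A\setminus\{x\}$. Consider the set
\[
I_j=\big(\Nn(x,j+1)\cap\Nn(x',j+1)\big)\setminus\Nn(z,j).
\]
For $\rho=10\gamma$ the set $I_\rho$ is empty. Indeed, a vertex of $\Nn(x,\rho+1)\setminus\Nn(z,\rho)$ is a descendant of $x$ at distance at least $\rho$ from $x$, and so its distance from $x'$ exceeds $\rho+1$. On the other hand,
\[
|I_j|=|\Nn(U_1,j)|+|\Nn(U_2,j)|-|\Nn(z,j)|-|\Nn(U_1\cup U_2,j)|,
\]
where $U_1=\Nn(x,1)$ and $U_2=\Nn(x',1)\cup\{z\}$. Lemma~\ref{lem:growth}(c) thus gives $\nu(I_{\ell-1})\le4d^{-\rho/4}$. Since $z$ is regular, $\nu(\Nn(z,\ell-1))\le1/d$. Summing over $x'$ proves~\eqref{eq:shared}.

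Call $x$ \emph{heavy} if $\omega(x)>u/k$, and \emph{light} otherwise. There are at most $k2^k$ heavy vertices. Condition on the event that every $T_i$ misses the shared parts of all heavy vertices. By~\eqref{eq:shared}, this event has probability at least $\exp(-2k^22^k/d)\ge2^{-2^k}$. The labels of the heavy vertices are now independent of each other and of the labels of the light vertices. By~\eqref{eq:half}, a heavy vertex takes each label with probability between $2^{-k-1}$ and $2^{1-k}$.

Define the \emph{load} of a label as the sum of $\min\{\omega(x),8u\}$ over the heavy vertices $x$ with that label. List the labels in some order, and condition further on the first $j-1$ loads being less than $16u$. Given the labels of all heavy vertices but $x$, at least half of the labels have load less than $8u$, and $x$ is free to take any of these. So $x$ takes the $j$th label with conditional probability at most $8\cdot2^{-k}$. The $j$th load therefore has conditional expectation at most $8u$, and it is less than $16u$ with conditional probability at least $1/2$. Hence all loads are less than $16u$ with probability at least $2^{-2^k}$. In that case each label has at most one vertex of weight at least $8u$, and its other heavy vertices weigh less than $16u$ in total.

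For a light vertex $x$, let $m(x)$ be the number of $i$ for which $T_i$ meets $Q_x$. Then $\E\,2^{m(x)}\le(1+2/d)^k\le2$. So with probability at least $1/2$,
\[
\sum_{x\text{ light}}\omega(x)2^{m(x)}\le4\omega(A).
\]
Expose the sets $T_i$ on the shared parts, and suppose that this holds. The labels of the light vertices are now independent, and $x$ takes any given label with probability at most $2^{m(x)+1-k}$. The light vertices with a given label thus have expected weight at most $8u$, and each weighs at most $u/k$. By~\eqref{eq:chern}, their weight exceeds $16u$ with probability at most $e^{-2k}$. With probability at least $1/2$, this happens for no label.

Altogether, the bound holds with probability at least $4^{-2^k-1}$. This is more than $n^{-0.0009}$, since $2^k\le2^{17}c\log n$.
\end{proof}

\begin{lemma}\label{lem:finish}
With $k+4$ sensors the cops can locate a confined robber.
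\end{lemma}

\begin{proof}
Three sensors force the robber to move down the tree, and the other $k+1$ locate her by the time she reaches depth $\gamma$.

\smallskip
\emph{Forcing her down.}
One sensor stays at $o$ and reports her depth. If there is an extra edge, a second sensor stays at an end $g$ of it with greatest depth. She is located if she visits $g$, so we may assume that she moves only along tree edges.

For a vertex $v$, the equality $\dist(v,x)=\depth(x)-\depth(v)$ holds if and only if there is a path from $v$ to $x$ along which the depth increases. Such a path lies in the tree unless it enters $g$ by the extra edge. The sensor at $g$ therefore tells whether she is in the subtree of $g$, and the answer never changes. Put $z=g$ if she is, and $z=o$ otherwise. For any $v$ in the subtree of $z$, a sensor at $v$ now tells whether she is in the subtree of $v$.

The third sensor probes the children of $z$ in turn. She cannot leave the subtree of a child without visiting $z$, where her depth would give her away. So the cops either locate her or find the child whose subtree contains her. They replace $z$ by this child and repeat. Unless she is located, she eventually reaches depth $\gamma$. In particular, we may assume that $o\in V^*$.

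\smallskip
\emph{Weights.}
Call a vertex \emph{safe} if it and all its neighbours are plain. A geodesic contains at most $3r_K$ vertices within distance $1$ of a block $K$. Apply Lemma~\ref{lem:blocks} to a downward path of length at most $\gamma$, together with one vertex of a block next to or at each of its unsafe vertices. It follows that the path has at most $L_0$ unsafe vertices.

Set $\omega(x)=1$ at depth $\gamma$. At smaller depths, set
\[
\omega(x)=\sum_{y\text{ safe child of }x}\omega(y)+2^k\sum_{y\text{ unsafe child of }x}\omega(y).
\]
The vertices of any one depth have total weight at most $d^{\gamma+L_0}2^{kL_0}\le d^{\gamma+3L_0}$.

\smallskip
\emph{Candidates.}
For each $h$ between $\alpha$ and her current depth, the cops maintain a set $C_h$ of vertices of depth $h$ that contains her ancestor at that depth. They also maintain a set $F_h\subseteq C_h$, which is empty or consists of one safe vertex, such that
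\begin{equation}\label{eq:invariant}
\omega(C_h\setminus F_h)\le d^{\gamma+3L_0}(2d)^{\alpha-h}.
\end{equation}
The set $C_\alpha$ consists of all vertices of depth $\alpha$, and $F_\alpha=\emptyset$. If she stays put or moves up, the sets up to her new depth remain valid. It remains to handle a move from depth $h\in[\alpha,\gamma)$ to depth $h+1$.

Whenever she is at depth $h$, the cops prepare for such a move as follows. Let $A$ be the set of safe children of $C_h\setminus F_h$. Let $A'$ be the set of children of the vertex in $F_h$, if there is one; it consists of at most $2d$ plain vertices. The fourth sensor is placed on the vertex in $F_h$. The remaining $k$ sensors are given by Lemma~\ref{lem:label} for $A\cup A'$, with weight $2^k\omega(x)$ on each $x\in A$ and weight $33\omega(A)+1$ on each vertex of $A'$. After a heaviest vertex is removed, every class has weight at most
\[
32\omega(A)+64d\,2^{-k}(33\omega(A)+1)<33\omega(A)+1,
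\]
and hence at most $33\omega(A)$. In particular, no class contains two vertices of $A'$.

Suppose that she moves down. The fourth sensor tells whether she is in $A'$, and if so she is located. Otherwise, let $C_{h+1}$ consist of the vertices of $A$ that have her signature, together with all unsafe children of $C_h\setminus F_h$. Let $F_{h+1}$ consist of the vertex removed from her class if it lies in $A$, and let it be empty otherwise. By the definition of $\omega$,
\[
\omega(C_{h+1}\setminus F_{h+1})\le33\cdot2^{-k}\omega(C_h\setminus F_h)\le\frac{\omega(C_h\setminus F_h)}{2d}.
\]
So~\eqref{eq:invariant} is preserved.

When she reaches depth $\gamma$, \eqref{eq:invariant} gives $|C_\gamma\setminus F_\gamma|\le d^{\alpha+3L_0}2^{\alpha-\gamma}<1$. She is then at the vertex of $F_\gamma$, and the cops have located her.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
A.a.s.\ $G$ satisfies the conclusions of the lemmas in Section~\ref{sec:prelim}. On such a graph, cops with $k+4$ sensors confine the robber by Lemma~\ref{lem:confine}, and then locate her by Lemma~\ref{lem:finish}.
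\end{proof}

\end{document}
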